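\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{Thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\even}{\operatorname{even}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Non-uniqueness for a time-dependent coefficient]{Non-uniqueness in the determination of a time-dependent coefficient for wave equations from partial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that measurements on a part $\Gamma$ of the boundary need not determine a smooth potential $q$ in the equation $\partial_t^2u-\Delta u+q(t,x)u=0$, even when $q$ is known in the past and all initial states are available. In an explicit smooth planar domain, and for any observation time, we construct two arbitrarily small complex-valued potentials which vanish at early times and differ only in a small ball of space-time. Signals from $\Gamma$ have time to reach this ball and to return. Nevertheless, every experiment whose inputs avoid the ball produces the same wave near $\Gamma$ for both potentials. The proof combines a quantitative regularity estimate in the shadow of an obstacle with geometric optics for oscillating potentials.
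\end{abstract}

\maketitle

\section{Introduction}

\subsection{Statement of the problem}
Let $\Omega\subset\R^n$ be a smooth domain, $Q=(0,T)\times\Omega$ and $\Sigma=(0,T)\times\partial\Omega$. Consider the problem
\begin{equation}\label{eq1}
\left\{\begin{array}{ll}
\partial_t^2u-\Delta u+q(t,x)u=F&\textrm{in }Q,\\
u(0,\cdot)=v_0,\quad\partial_tu(0,\cdot)=v_1&\textrm{in }\Omega,\\
u=g&\textrm{on }\Sigma.
\end{array}\right.
\end{equation}
For an open set $\Gamma\subset\partial\Omega$, the local Dirichlet-to-Neumann map (DN map) sends $g$, supported in $(0,T)\times\Gamma$, to $\partial_\nu u_{|(0,T)\times\Gamma}$, with $F=v_0=v_1=0$. By finite speed of propagation it depends only on the values of $q$ in
\[Q_\Gamma=\{(t,x)\in Q:\ \dist(x,\Gamma)<t<T-\dist(x,\Gamma)\},\]
where the distance is measured inside $\Omega$.

The basic question about partial data is whether this is the only obstruction: does the local DN map determine $q$ in $Q_\Gamma$? One may make the task easier by assuming that the medium is known up to some time, and by admitting arbitrary initial states as further inputs. We prove that the answer is negative even then.

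\subsection{Existing papers}
For real time-independent potentials the answer is positive for every $\Gamma$, by the boundary control method \cite{Be,KKL} and Tataru's unique continuation theorem \cite{Ta}. Eskin \cite{Es} treated coefficients which are analytic in time, under a geometric control condition.

General time-dependent potentials were first recovered from full data by Stefanov \cite{St}, Ramm and Sj\"ostrand \cite{RS}, and Isakov \cite{Is}. Kian proved uniqueness \cite{Ki2} and a log-log stability estimate \cite{Ki1} from inputs on about one half of $\Sigma$ and at $t=0$, with observations on the other half and at $t=T$. These two papers look for minimal data and are our starting point. Extensions to manifolds are given in \cite{KO,ZDJ}. Full data results on Lorentzian manifolds hold under curvature bounds \cite{AFO}, or when there is a foliation by null cones \cite{FO}.

On the negative side, unique continuation across timelike surfaces can fail for smooth complex time-dependent potentials \cite{AB}, and observability can fail under geometric control \cite{LLZ}. These are statements about one equation, and they do not provide two potentials with equal data. The counterexamples for Lorentzian metrics in \cite{LO} come from a conformal invariance, and those in \cite{OS} from regions which are causally cut off from the measurements. Closest to our geometry is \cite{BLOS}, where the recovery of a time-independent potential in the shadow of an obstacle is shown to be exponentially unstable. We show that time dependence can turn instability in a shadow into exact non-uniqueness.

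\subsection{Main result}
Identify $\R^2$ with $\C$, write $x=re^{i\theta}$, and let
\[W=\{r>1,\ 0<\theta<3\pi/2\}.\]
Fix a smooth domain $\Omega\subset W$ obtained by rounding off the two corners $1$ and $-i$ of $W$ within distance $1/100$ of these points. We set
\[\Gamma=\partial\Omega\cap\{\theta<\pi/2\},\qquad D=\Omega\cap\{x_1>0,\ x_2<1\},\qquad z_*=-\tfrac{11}{10}\,i .\]
The half-strip $D$ borders on all of $\Gamma$. The point $z_*$ lies on the other straight side of $\Omega$, and the unit disc hides it from $D$.

\begin{Thm}\label{thm1}
Let $0<t_*<T$, $k\in\mathbb N$ and $0<\epsilon<\min(t_*,T-t_*,1/2)$. Let $U\subset\R^{1+2}$ be the open ball of center $(t_*,z_*)$ and radius $\epsilon$. There exist $q_1,q_2\in\mathcal C_0^\infty(\R\times\overline\Omega;\C)$ with the following properties.
\begin{enumerate}
\item[(i)] For $j=1,2$ we have $\norm{q_j}_{\mathcal C^k}<\epsilon$, and $q_j(t,x)=0$ if $t\leq t_*-\epsilon$ or $x\in D$.
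\item[(ii)] The difference $q_1-q_2$ is supported in $U$ and is not identically zero.
\item[(iii)] Let $u_1,u_2$ be finite energy solutions of \eqref{eq1} for $q=q_1$ and $q=q_2$, with the same data $(F,v_0,v_1,g)$. If $F$ and $g$ vanish in $U$, then $u_1=u_2$ in $(0,T)\times D$.
\end{enumerate}
Property \emph{(iii)} also holds in every smooth bounded domain which coincides with $\Omega$ in the disc $|x|<T+3$, with $D$ replaced by its part in that disc.
\end{Thm}

In particular $q_1$ and $q_2$ have the same local DN map on $\Gamma$. Since $\dist(z_*,\Gamma)<3.2$, they differ inside $Q_\Gamma$ when $t_*=5$ and $T\geq10$, and $T$ may be as large as we wish. Consequently these data admit no stability estimate, with any modulus of continuity, on any $\mathcal C^k$ neighborhood of zero.

The scope of the result should be kept in mind. The domain is planar, the potentials are complex-valued as in \cite{AB}, and they depend on $T$. We do not settle the cases of real potentials, of higher dimensions, or of $T=\infty$. The final state, which is part of the data in \cite{Ki1,Ki2}, is not observed.

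We prove the dual statement, in which sources act in $D$ and the waves scattered by $f=q_1-q_2$ must stay in a small ball. The potentials are built by iteration. In the shadow, the scattered wave depends, up to a very small error, on finitely many linear forms of the source. An oscillating term added to \emph{both} potentials carries the values of these forms around the obstacle and emits them as high frequency waves. It does so much more efficiently than diffraction. A new term in $f$ then converts these waves into a source which cancels the scattered wave. This conversion creates unwanted beams, which we remove after they have been reflected by the wall near $z_*$.

The use of layers of increasing frequency goes back to counterexamples for the Cauchy problem \cite{Ho,AB}, and the correction of errors by oscillations to Nash \cite{Na}. The triangular structure of potentials with one-sided Fourier series was used by Gasymov \cite{Ga}. Our estimate in the shadow is a version of Gevrey regularity for diffraction \cite{Le}, and its proof borrows the complex scaling up to the boundary of \cite{HL}.

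\subsection{Outline}
Section 2 introduces the geometry and the functional spaces. Section 3 contains the estimate in the shadow. In Section 4 we construct the geometric optics solutions. Section 5 carries out the iteration and proves Theorem \ref{thm1}.

\section{Geometry and functional spaces}
Throughout, $C$ and $c$ denote positive constants depending only on $T$ and $\Omega$. We write $\Box=\partial_t^2-\Delta$ and $P_q=\Box+q$. The operators $G_q$ and $G_q^*$ are the retarded and advanced inverses of $P_q$ with Dirichlet condition. They are transposes of each other for the bilinear pairing. The Minkowski gradient is $\nabla=(\partial_t,-\nabla_x)$, and $\langle\cdot,\cdot\rangle$ is the Minkowski product. All estimates take place in a fixed bounded part of space-time, unless a weight is specified.

\subsection{Geometry}
Put $\rho=\sqrt{r^2-1}$ and $\theta_\pm=\theta\pm\arctan\rho$. The tangents from $x$ touch the unit circle at $e^{i\theta_\pm}$, and the functions $\theta_\pm\mp\rho$ have unit gradient. Define
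\[d(x)=\left\{\begin{array}{ll}\theta_+-\rho&\textrm{if }\theta_+\leq\pi,\\ \pi-x_2&\textrm{if }x_1\leq-1,\\ \theta_-+\rho&\textrm{if }\theta_-\geq\pi,\end{array}\right.\qquad s(t,x)=t-d(x)+d(z_*).\]
The function $d$ is continuous and has unit gradient. Hence $G_q$ preserves supports in $\{s\geq a\}$, and $G_q^*$ preserves supports in $\{s\leq a\}$. We refer to this as causality.

We use the following subsets of $\overline\Omega$ (or of $\overline W$):
\begin{gather*}
D_0=\{\theta_+\leq\tfrac\pi2+\tfrac1{10}\},\qquad Y=\{r\leq\tfrac65,\ \theta\geq\tfrac{3\pi}2-\tfrac12\},\\
\Xi=\{|\theta_--\theta_-(z_*)|<\tfrac1{50},\ \rho>\tfrac15\}.
\end{gather*}
The set $\Xi$ is a thin bundle of tangent rays ending on the wall near $z_*$. Its closure lies in the relative interior of $Y$. The function $\theta_+-\rho$ is at most $\pi/2+1.1-r$ on $D_0$ and at least $3\pi/2-0.58$ on $Y$. Therefore
\begin{equation}\label{dist}
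\dist_W(x,x')\geq|x|+|x'|+\tfrac14,\qquad x\in D_0,\ x'\in Y.
\end{equation}

Let $Z$ be the full disc of center $z_*$ and radius $10^{-3}$, and let $\mathcal Z=(-1,1)\times Z$. Over $\Xi\cup Z$ we use the analytic coordinates $(\phi,\vartheta,\rho)$, where $\vartheta=\theta_-$ and $\phi=t-\vartheta-\rho+d(z_*)$ are continued across the wall $x_1=0$. Near the wall we write
\[\tilde u(t,x_1,x_2)=u(t,-x_1,x_2),\qquad\odd u=u-\tilde u,\qquad\even u=u+\tilde u.\]
Solutions are extended to $\mathcal Z$ as odd functions, and potentials as even functions. The even extension of $s$ is $\max(\phi,\tilde\phi)$. The field $L=\nabla\phi$ equals $\partial_\rho$, and $\tilde\vartheta=3\pi-\vartheta-2\arctan\rho$. Thus
\begin{equation}\label{phases}
L\phi=L\vartheta=0,\quad L\tilde\phi=-L\tilde\vartheta=2r^{-2},\quad\Box\phi=\rho^{-1},\quad\langle\nabla\vartheta,\nabla\vartheta\rangle=-\rho^{-2}.
\end{equation}

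For $0<\sigma\leq10^{-4}$ set
\begin{gather*}
\mathcal C_\sigma=\{(t,x)\in\mathcal Z:\ |x-z_*|\leq t+\sigma\},\qquad X_\sigma=\mathcal C_\sigma\cap\{s\leq\sigma\},\\
\mathcal D_\sigma=\{t\geq-T-1+\sigma,\ \ \theta_+\leq\tfrac\pi2+\tfrac1{10}-\sigma,\ \ s\leq1\}.
\end{gather*}
On $Z\cap\overline\Omega$ we have $d(x)-d(z_*)\leq|x-z_*|/2$. Hence $X_\sigma\subset\{|t|\leq3\sigma,\ |x-z_*|\leq4\sigma\}$, and a causal curve issued from $X_\sigma$ stays in $\mathcal C_\sigma$ as long as $s\leq10^{-4}$. The sets $\mathcal D_\sigma$ are compact and decrease with $\sigma$. A \emph{source in} $\mathcal D_\sigma$ is a function $h$ supported there with $\norm h_{L^2}\leq1$. All bounds are uniform in $h$.

\subsection{Tame functions}
Let $\lambda$ be a large parameter and put
\[\delta=(\log\log\lambda)^{-2},\quad K=\lceil1/\delta\rceil,\quad\kappa=e^{-\lambda^{1/4}},\quad\kappa_1=\kappa^{K+5},\quad\varepsilon=e^{-\sqrt\lambda/3}.\]
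All exponents $p$ below satisfy $1\leq p\leq\lambda^{1/8}$. Thus $\kappa\lambda^{Cp}\leq1$ and $\lambda^{Cp}\varepsilon\kappa_1^{-2}\leq\kappa$.

\begin{defi}
A function $u$ is $p$-tame if $\norm u_{\mathcal C^k}\leq(\lambda+k)^{p(k+1)}$ for all $k\geq0$. It is $p$-tame in time if $\norm{\partial_t^ku}_{L^2}$ obeys the same bounds. In a statement whose data are $p$-tame, ``tame'' means $Cp$-tame. We write $u\approx v$, and call $u-v$ negligible, if $\norm{u-v}_{L^2}\leq e^{-c\lambda^2}$. The same notation is used for numbers.
\end{defi}

Derivatives and products of tame functions are tame. So are sums of $\lambda^p$ tame functions, reciprocals of tame functions of modulus at least $\lambda^{-p}$, and the functions $e^{i\Lambda\phi}$ with $|\Lambda|\leq\lambda^p$. Tameness is preserved by a fixed analytic change of coordinates. Gevrey functions give tame cutoffs on every scale $\geq\lambda^{-p}$, and all our cutoffs are of this kind. Integrating by parts $\lambda^2$ times, we see that a tame function supported in a fixed cube is, up to a negligible error, a sum of $\lambda^{Cp}$ terms of its Fourier series.

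All potentials below are bounded by $1$, are supported in a fixed bounded set, and vanish near the circle $r=1$ and within distance $1/50$ of the corners.

\begin{lem}\label{reg}
Let $q$ be $p$-tame.
\begin{enumerate}
\item[(a)] If $F$ is $p$-tame in time, then $G_qF$ and $G_q^*F$ are tame in time.
\item[(b)] Let $u$ be $p$-tame in time on a relatively open set $E\subset\R\times\overline\Omega$, satisfy the Dirichlet condition there, and let $P_qu$ be $p$-tame. At distance $\geq1/\lambda$ from the relative boundary of $E$, $\nabla_xu$ is tame in time, and $u$ is tame away from the rounded corners.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows by induction on $k$ from the energy estimate for the $k$th time derivative and the Leibniz rule. For (b), integration by parts gives
\[\norm{\chi\nabla_xu}\leq C\big(\norm{\chi\partial_tu}+\norm{(|\chi|+|\nabla_{t,x}\chi|)u}+\norm{\chi\Box u}\big)\]
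for any cutoff $\chi$. To bound derivatives of order $k$, put $N=\lambda+k$ and use $2N$ nested cutoffs with gradients $O(N^2)$. Apply the inequality to $\partial_t^aX^\alpha u$. Here $X=\nabla_x$ in the interior, and $X$ is the tangential translation or rotation near a straight or circular part of the boundary. These fields commute with $\Box$ and preserve the boundary condition. By induction on $|\alpha|$, each further derivative costs a factor $N^{Cp}$. The equation gives the remaining normal derivatives at the same cost, and we conclude by Sobolev embedding.
\end{proof}

Part (a) and the assertion on $\nabla_xu$ do not use the smoothness of the domain.

\subsection{Summation of geometric optics expansions}
Fix an analytic chart. A \emph{word of length} $n$ is a composition of $n$ operations of the following kinds: a partial derivative, a multiplication by a $p$-tame function, or an integration along a coordinate line from a coordinate plane.

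\begin{lem}\label{words}
If $\mathcal W$ is a word of length $n\leq\lambda^3$ and $a$ is $p$-tame, then $\lambda^{-Cpn}\mathcal Wa$ is tame.
\end{lem}
\begin{proof}
Let $N=\lambda+n+k$ and $B=N^{p+1}$. Consider bounds $|\partial^\alpha u|\leq MB^{|\alpha|}$ for $|\alpha|\leq l$, where $l\leq n+k$. A derivative multiplies $M$ by $B$ and lowers $l$ by one. An integration multiplies $M$ by $C$. A multiplication multiplies $M$ by at most $N^p(1+1/N)^l\leq3N^p$. Hence $\norm{\mathcal Wa}_{\mathcal C^k}\leq N^{Cp(n+k+1)}$. If $k\leq\lambda^3$, then $N\leq\lambda^4$. Otherwise $n\leq k$. The claim follows in both cases.
\end{proof}

We shall solve equations for sums of harmonics $e^{i\Lambda\Psi}a$ by means of
\begin{equation}\label{conj}
e^{-i\Lambda\Psi}\Box(e^{i\Lambda\Psi}a)=-\Lambda^2\langle\nabla\Psi,\nabla\Psi\rangle a+i\Lambda(2\nabla\Psi+\Box\Psi)a+\Box a.
\end{equation}
If $\nabla\Psi$ is nowhere null, the right side has a formal inverse in powers of $\Lambda^{-1}$ which is made of differential operators and preserves supports. We call such harmonics \emph{elliptic}. If $\nabla\Psi$ is null and nonzero, the formal inverse is obtained by integration along the rays. Both inverses gain at least one factor $\Lambda^{-1}$.

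Our potentials have at most $\lambda^{Cp}$ harmonics. In each formal solution $\sum\Lambda^{-n}a_n$ below, $a_n$ is therefore a sum of at most $\lambda^{Cp(n+1)}$ words of length at most $C(n+1)$, applied to tame functions. We take $\Lambda\geq\lambda^{C'p}$ with $C'$ large, and we truncate at $n=\lambda^2$. By Lemma \ref{words}, the resulting amplitudes are tame \emph{with an exponent independent of} $\Lambda$, and the equation holds up to a negligible error. This convention is used without further comment, also for other large parameters.

\section{Regularity in the shadow}
The iteration needs smoothness in the shadow with explicit dependence on the potential.

\begin{prop}\label{shadow}
Let $q$ be $p$-tame and $\norm h_{L^2}\leq1$. If $h$ is supported over one of the sets $D_0$, $Y$, then $G_qh$ and $G_q^*h$ are tame in time over the other.
\end{prop}
\begin{proof}
By time reversal it suffices to treat $v=G_qh$.

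\emph{Step 1: reductions.} Let $\chi_1(x)$ cut out the corner contained in the source set, and let $\chi_2(x)$ cut out the other corner. The function $P_q(\chi_1v)$ is bounded in $L^2$ and supported over the source set. Let $v'$ be the solution in $W$ with this source. Then $\chi_1v-\chi_2v'$ solves the Dirichlet problem with source $-[\Box,\chi_2]v'$ in the domain where only the second corner is rounded. By Lemma \ref{reg}, it is enough to prove the proposition in $W$.

Let $\eta$ be a small constant. By a partition of unity, we may suppose that $h$ is supported within $\eta$ of a point $(t',x')$, and we estimate $v$ within $\eta$ of a point $(t_0,x_0)$. By \eqref{dist} and finite speed of propagation, we may assume
\begin{equation}\label{late}
t_0-t'\geq|x_0|+|x'|+\tfrac1{10}.
\end{equation}
For real $N\geq\lambda$ put $B=N^{Cp}$ with $C$ large, $\mu=B^{10}$, and $g_{\pm\mu}(\tau)=e^{-(\tau\mp\mu)^2/\mu}$. We shall prove that, near $(t_0,x_0)$,
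\begin{equation}\label{fbi}
\norm{g_{\pm\mu}(i\partial_t)v}_{L^2}\leq\mu e^{-N}.
\end{equation}
This suffices. Indeed, cutting $v$ off to $|t-t_0|<1$ changes the left side by $O(e^{-c\mu})$. After this cutoff we have $\norm{\partial_t^kg_{\pm\mu}(i\partial_t)v}\leq C^{k+1}(1+\mu+k)^k$ for all $\mu>0$. We interpolate this bound with \eqref{fbi} and use
\[\sum_\pm\int_0^\infty g_{\pm\mu}(\tau)\mu^{-1/2}d\mu=\sqrt\pi\,(1+e^{-4|\tau|}).\]
Since $N=\mu^{1/(10Cp)}$, integration in $\mu$ gives the tame bounds. By complex conjugation we need only consider the sign $+$.

\emph{Step 2: Born series.} Let $y=\log r$. Extend $q$ by zero to $y<0$, and truncate its Fourier transform in $(t,y)$ to $[-B,B]^2$. This changes $q$ by $O(e^{-N})$ and gives
\[q^\flat=\int_{|\xi|\leq B}e^{-i\xi t}a_\xi(y,\theta)\,d\xi.\]
Here $a_\xi$ is entire in $y$. On the strip $|\im y|\leq1/B$ it is bounded by $CB$ and tends to zero as $\re y\to\infty$.

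Let $\Pi$ be the projection on the first $M=\lceil e^N\rceil$ Dirichlet modes in $\theta$. In $L^2(e^{-6t}dtdx)$ we have $\norm{G_0}\leq1/9$. The energy estimate and finite speed of propagation give $\norm{(1-\Pi)v}\leq C/M$ in that space. Hence
\[v=\sum_{n\leq N}(-G_0\Pi q^\flat)^nG_0\Pi h+O(e^{-N}).\]
Write $\hat h(\tau)=\int e^{i\tau t}h\,dt$ and $R(\tau)=(-\Delta-\tau^2)^{-1}\Pi$. For $\im\tau=3$, the transform of the $n$th term is, up to sign, the integral over $\xi_1,\dots,\xi_n$ of
\begin{equation}\label{born}
R(\tau_0)a_{\xi_1}R(\tau_1)\cdots a_{\xi_n}R(\tau_n)\hat h(\tau_n),\qquad\tau_j=\tau-\xi_1-\dots-\xi_j.
\end{equation}
The kernel in $(y,y')$ of this product is a block of the Dirichlet Green function of the finite system
\begin{equation}\label{ode}
-V''+\big(\mathsf m^2-e^{2z}\mathsf T^2+e^{2z}A(z)\big)V=0,\qquad z>0.
\end{equation}
Here $\mathsf m^2=-\partial_\theta^2$, $\mathsf T=\operatorname{diag}(\tau_j)$, and $A$ is strictly triangular with entries $\Pi a_{\xi_j}\Pi$.

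Let $\beta=N^3$. We claim that this Green function extends holomorphically to the rectangle $|\re\tau-\mu|\leq\eta\mu$, $-\beta\leq\im\tau\leq3$, and that for bounded $y,y'$ it is at most
\begin{equation}\label{green}
\exp\big(CN^2+(1+C\eta)\beta(e^y+e^{y'})\big).
\end{equation}
Granting this, multiply \eqref{born} by $e^{-i\tau t}g_\mu(\tau)$, integrate over $\im\tau=3$, and move the part $|\re\tau-\mu|\leq\eta\mu$ of the path down to $\im\tau=-\beta$. By \eqref{late}, this part contributes $O(e^{-c\beta})$ if $\eta$ is small. The rest of the path contributes $O(e^{-c\mu})$. The integration over the $\xi_j$ costs at most $e^{N^2}$, and \eqref{fbi} follows.

\emph{Step 3: an estimate on a complex contour.} Put $\alpha=(1+5\eta)\beta/\mu$ and $z(y)=y+i\min(y,\alpha)$. Then $\alpha\leq1/B$, $\mu^2\alpha^3=o(1)$, and $\arg\tau_j+\alpha\geq\eta\alpha$. On this contour a diagonal entry of \eqref{ode} has the form
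\[a(u,\psi)=\int_0^\infty\big(\dot z^{-1}\dot u\,\dot{\bar\psi}+\dot z\,(m^2-\tau_j^2e^{2z})u\bar\psi\big)dy,\qquad u(0)=\psi(0)=0.\]
Set
\[I=\int_0^\alpha|\dot u|^2,\quad J=\int_0^\alpha|u|^2\leq\alpha^2I,\quad H=\int_\alpha^\infty e^{2y}|u|^2,\quad E=m^2-(\re\tau_j)^2.\]
Since $m^2-\tau_j^2e^{2z}=E+O(\mu^2\alpha)$ on $[0,\alpha]$, we have
\[-\im a(u,u)\geq\tfrac13I-EJ+c\mu^2\alpha H.\]
If $E\leq\alpha^{-2}/6$, the term $EJ$ is absorbed by the first one. Otherwise $\re(\dot z(m^2-\tau_j^2e^{2z}))\geq E/2$ for $y\leq c\beta^{-2}$. With a cutoff $\chi$ supported in this interval and equal to $1$ on its first half, we get
\[\re a(u,\chi^2u)\geq\tfrac12EJ-C\beta^4H,\qquad\beta^4=o(\mu^2\alpha).\]
In both cases $J+H\leq C(|a(u,u)|+|a(u,\chi^2u)|)$. The scalar operator $e^{-2z}(-\partial_z^2+m^2)-\tau_j^2$ on the contour is thus bounded below in $L^2(e^{2y}dy)$. It is symmetric for the bilinear pairing with measure $e^{2z}dz$, so it is invertible, with inverse bounded by $C$ and holomorphic in $\tau$. By triangularity the whole system has an inverse on the contour, of norm at most $e^{N^2}$.

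\emph{Step 4: return to the real axis.} Let $V_0$ be the entire solution of \eqref{ode} with $V_0(y')=0$ and $V_0'(y')$ a given unit vector. By Step 3, there are unique entire solutions $V_\pm$ such that $V_--V_+=V_0$, $V_-(0)=0$, and $V_+$ is square integrable at the end of the contour. To find them, cut off $1_{y>y'}V_0(z(y))$ at distance $1/M$ from $y'$ and correct it with the inverse. Over a length $1/M$ the quantity $|V|+|V'|/M$ changes by a bounded factor. So, for $\pm(y-y')\geq0$, the Cauchy data of $V_\pm$ at $z(y)$ are at most $e^{CN^2}$ times those of $V_0$ at $z(y')$.

Suppose that $\im\tau>0$. In the variable $r=e^z$ the system reads $V_{rr}+r^{-1}V_r=-(\mathsf T^2+o(1))V$. On each ray $0\leq\arg r\leq\alpha$, a solution either decays or grows exponentially, at a rate bounded away from zero. By Gronwall's inequality on circular arcs, the rate is continuous in $\arg r$. Hence $V_+$ also decays on the real axis. The values $V_\pm(y)$, $\pm(y-y')\geq0$, thus give the Green function for $\im\tau>0$, and they continue it to the rectangle.

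It remains to pass between $y$ and $z(y)$. Along the vertical segment joining them, put $\omega=\max(\mathsf m,\mu e^y)$ and $\mathcal E=|V'|^2+|\omega V|^2$. We have
\[e^{2z}(\mathsf T^2-A)=\mu^2e^{2y}(1+O(\eta)),\qquad0\leq\omega^2-\mathsf m^2\leq\mu^2e^{2y}.\]
The derivative of $\mathcal E$ along the segment is therefore at most $(2+C\eta)\mu e^y\mathcal E$ in modulus. So $\mathcal E^{1/2}$ changes by a factor at most $\exp((1+C\eta)\beta e^y)$. Using this once at $y'$ and once at $y$ gives \eqref{green}.
\end{proof}

\section{Geometric optics solutions for oscillating potentials}

\subsection{Transport of linear forms}
We first move a measurement along a light ray.

\begin{lem}\label{hop}
Let $q,\psi_1,\dots,\psi_m$ be $p$-tame, $m\leq\lambda^p$, with the $\psi_j$ supported in a compact set $B$. Let $e$ be a unit vector. Suppose that the rays $y+\R_+(1,e)$, $y\in B$, meet a uniformly transversal plane in a set $B'$, at distance $\geq c\delta$ from their origins. Assume that the $\lambda^{-p}$-neighborhood of $B'-\R_+(1,e)$ lies in $(\R\times\Omega)\setminus\mathcal D_\sigma$.

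Then there are a potential $b$ supported in $B$, with $b/\kappa$ tame, and tame functions $\psi_j'$ supported within $\lambda^{-p}$ of $B'$, such that for all sources $h$ in $\mathcal D_\sigma$,
\begin{gather}
\int\psi_j'\,G_{q+b}h\approx\kappa\int\psi_j\,G_qh,\label{hop1}\\
\int F\,G_{q+b}h\approx\int F\,G_qh\quad\textrm{whenever $G_q^*F$ is $p$-tame on $B$.}\label{hop2}
\end{gather}
\end{lem}
\begin{proof}
Let $\Psi=t-e\cdot x$, $\nu_j=m+j$ and $\Lambda=\lambda^{Cp}$. Construct solutions $a_je^{i\nu_j\Lambda\Psi}$ of $P_qu\approx0$ whose leading amplitude is constant along the rays, equals $1$ on $B$, and is supported in a slightly wider tube. Let $\chi$ go from $1$ to $0$ across the plane. Set
\[\psi_j'=[\Box,\chi]\big(a_je^{i\nu_j\Lambda\Psi}\big),\qquad b=-\kappa\sum_l\psi_la_l^{-1}e^{-i\nu_l\Lambda\Psi}.\]
We seek $G_{q+b}^*\psi_j'$ in the form $\chi a_je^{i\nu_j\Lambda\Psi}+\sum_{n<m}c_ne^{in\Lambda\Psi}$. Multiplication by $b$ lowers the index of a harmonic by more than $m$. Hence the equation of index zero is exactly $P_qc_0=\kappa\psi_j$, and we take $c_0=\kappa G_q^*\psi_j$. The other $c_n$ solve transport equations with sources in $B$, which we integrate backwards. They are supported in the backward tube, so they vanish on $\mathcal D_\sigma$ and on the boundary. Thus $G_{q+b}^*\psi_j'\approx\kappa G_q^*\psi_j$ on $\mathcal D_\sigma$, which is \eqref{hop1}. For \eqref{hop2}, use in the same way $G_q^*F+\sum_{n<0}c_ne^{in\Lambda\Psi}$.
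\end{proof}

\begin{defi}
A form of level $\sigma$ for $q$ is a linear form $\ell(h)=\int hz$, where $z$ is tame in time on $\mathcal D_\sigma$, solves $P_qz=0$ there with Dirichlet condition, and vanishes for $s\geq\sigma$. We say that $q$ displays $\ell$ at a point $y$ if
\[\kappa^K\ell(h)\approx\int\psi\,G_qh\]
for some tame $\psi$, independent of $h$ and supported within $\lambda^{-1/2}$ of $y$.
\end{defi}

\begin{prop}\label{read}
Let $q$ be $p$-tame, and let $\ell_1,\dots,\ell_m$, $m\leq\lambda^p$, be forms of level $\sigma$. Let $\mathcal Y\subset\R\times(\Xi\cap\{\rho<0.35\})$ consist of $O(1/\delta)$ points with $\sigma+3\delta\leq s\leq\sigma+C\delta$. Then there is a potential $b$ such that, for sources in $\mathcal D_{\sigma+\delta}$, $q+b$ displays every $\ell_j$ at every point of $\mathcal Y$, and
\begin{equation}\label{same}
G_{q+b}h\approx G_qh\quad\textrm{on }(\R\times Y)\cap\{s\leq\sigma\}.
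\end{equation}
The potential $b$ vanishes on $\mathcal D_{\sigma+\delta}$, over $D\cup\Xi$, and for $t\geq0$. The function $b/\kappa$ and the displaying functions are $C^{1/\delta^2}p$-tame.
\end{prop}
\begin{proof}
Let $\gamma=\frac\pi2+\frac1{10}-\sigma-\delta$, $\mathsf n=e^{i\gamma}$ and $e=i\mathsf n$.

\emph{Step 1.} We express $\ell_j(h)=\int hz_j$ as a measurement in the open half-plane $x\cdot\mathsf n>1$. Let $\eta=\lambda^{-Cp}$, and let $\chi=1$ on $(-\infty,1]$, $\chi=0$ on $[2,\infty)$. The function
\[z_j^0=\chi\big((x\cdot\mathsf n-1)/\eta\big)\,\chi(x\cdot e/\eta)\,z_j\]
equals $z_j$ on $\mathcal D_{\sigma+\delta}$ and is supported in $\theta_+\leq\gamma+C\sqrt\eta$. By Lemma \ref{reg}, $P_qz_j^0$ is tame for $t\geq-T-1+\sigma+\delta/2$. Its support touches the circle, and we remove that part.

Put $\log r=\eta^{3/2}y'$ and $\theta=\gamma+\eta\theta'$. Then
\[-\eta^3r^2P_q=\partial_{y'}^2+\eta\,\partial_{\theta'}^2-\eta^3r^2(\partial_t^2+q).\]
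In these variables $\eta^3P_qz_j^0$ is tame on $0\leq y'\leq2$, uniformly in $\eta$, and it is supported in $1/2\leq\theta'\leq3$. Expanding in powers of $\eta$ and integrating in $y'$, we solve $P_q\zeta_j\approx P_qz_j^0$ there, with zero Cauchy data at $y'=0$.

The function $z_j^1=z_j^0-\chi(y')\zeta_j$ satisfies the Dirichlet condition and equals $z_j$ on $\mathcal D_{\sigma+\delta}$. Hence $\ell_j(h)=\int(P_qz_j^1)\,G_qh$. Cut off $P_qz_j^1$ in the region $y'\leq1$, where it is negligible, and at early times, where $G_qh=0$. We obtain $\ell_j(h)\approx\int\psi_jG_qh$, with $\psi_j$ tame and supported in
\[B=\mathcal D_{\sigma+\delta/2}\cap\{1+\eta^{3/2}/4\leq x\cdot\mathsf n\leq1+C\eta,\ \ x\cdot e\leq C\eta,\ \ s\leq\sigma+C\eta\}.\]

\emph{Step 2.} Let $y\in\mathcal Y$. Consider the polygon which leaves $\mathsf n$ in the direction $e$ and then follows $K-2$ tangents to the circle $r=1+\lambda^{-1/2}$. The angles of tangency are equally spaced, starting after $\gamma$, and the last tangent passes through the spatial position of $y$. Lift the polygon to a broken light ray ending at $y$. Its length exceeds the increment of $d$ by $O(\delta^2)$, so $s\geq\sigma+2\delta$ along it.

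Apply Lemma \ref{hop} first with the direction $-e$ and the plane $t-e\cdot x=\mathrm{const}$ which contains the first segment. The new supports lie within $C\eta$ of the backward prolongation of this segment, on which $s$ is constant. Apply the lemma next with the direction $e$ and the horizontal plane through the first vertex, and then in the same way along each remaining segment. Before each application we multiply $p$ by a large constant.

The first two backward tubes lie in $x\cdot\mathsf n>1$. The others have radius at most $C^K/\lambda=o(\lambda^{-1/2})$ and follow backward tangents at angles larger than $\gamma$. So all tubes avoid the boundary and lie in $\theta_+>\gamma$, as the lemma requires. After these $K$ applications, \eqref{hop1} shows that the $\ell_j$ are displayed at $y$.

Only the first of these potentials meets $\{s\leq\sigma\}$. If $\norm F_{L^2}\leq1$ and $F$ is supported over $Y$, then $G_q^*F$ is tame on $B$ by Proposition \ref{shadow} and Lemma \ref{reg}. So \eqref{hop2} and causality give \eqref{same}.

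We repeat Step 2 for each point of $\mathcal Y$. By \eqref{hop2} and Lemma \ref{reg}, the measurements by the $\psi_j$ and the displays already obtained are preserved. In all, Lemma \ref{hop} is used $O(\delta^{-2})$ times.
\end{proof}

\subsection{Emission of prescribed waves}
Choose distinct unit vectors $e_1,e_2,e_3$ with $e_2=-\nabla_xd(z_*)$ and $e_1\cdot e_2=e_2\cdot e_3=1/2$. Put $L_k=(1,e_k)$ and $\Psi_k=t-e_k\cdot x$. Then $L_ks\geq1$ over $\Xi$. For a point $y$ and $\delta'=C\delta$, define the cubes
\[B_0=y+\delta'\Big\{\sum\xi_kL_k:\ |\xi_k|\leq1\Big\},\qquad B_k=B_{k-1}+10\delta'L_k,\quad k=1,2,3.\]
Let $2B_k$ be the concentric double of $B_k$. The tube $\mathcal T_k=2B_{k-1}+\R_+L_k$ meets only the doubled cubes of indices $k-1$ and $k$. The next lemma shows that a potential can imitate a nonlocal operator of finite rank.

\begin{lem}\label{relay}
Let $\psi_j$ and $\Phi_j$, $1\leq j\leq m\leq\lambda^p$, be $p$-tame and supported in $B_0$ and $B_3$ respectively. There is a potential $b$ supported in $\bigcup2B_k$, with $b/\kappa$ tame, with the following property. For every $p$-tame $u$ there is $u^\sharp$, supported in $\bigcup\mathcal T_k$, such that
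\[(\Box+b)(u+u^\sharp)\approx\Box u-\kappa^5\sum_j\Big(\int\psi_ju\Big)\Phi_j.\]
\end{lem}
\begin{proof}
Let $\nu_j=m+j$, and let $\chi_k$ be supported in $2B_k$ and equal to $1$ near $B_k$. We take
\[b=\kappa\sum_j\psi_je^{i\nu_j\Lambda\Psi_1}+\sum_{k=1}^2\chi_k\sum_{\nu>m}r_\nu e^{i\nu\Lambda(\Psi_{k+1}-\Psi_k)}+\sum_j\beta_j\Phi_je^{-i\nu_j\Lambda\Psi_3},\]
with numbers $r_\nu$, $\beta_j$ to be chosen, and we follow the wave through the four cubes. Let
\[\mathcal G_k=\sum_{n\geq0}(-\Box)^n(2i\nu\Lambda L_k)^{-n-1}\]
be the formal retarded inverse of \eqref{conj} for the phase $\nu\Psi_k$.

In $B_0$ the harmonics $\nu\Psi_1$, $\nu>m$, are created. Their amplitudes are $\mathcal G_1F_\nu$, with $F_\nu$ supported in $B_0$. Since $\nu_j\leq2m$, we have $F_{\nu_j}=-\kappa\psi_ju$.

In $2B_1$ the harmonic $\nu\Psi_1$, $\nu\geq0$, creates the harmonics $(\nu-l)\Psi_1+l\Psi_2$, $l\geq1$. The Minkowski square of their gradient is $l(\nu-l)$, so they are elliptic unless $l=\nu$. Eliminating the indices $0<l<\nu$, we find that the harmonic $\nu\Psi_2$ has source $-\mathcal E_\nu\mathcal G_1F_\nu$. Here $\mathcal E_\nu$ is a formal differential operator. Near $B_1$ it has constant coefficients, and its term of order zero is
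\[E_\nu=\sum_{n\geq1}\ \sum_{0=l_0<\dots<l_n=\nu}\ \prod_{a=1}^nr_{l_a-l_{a-1}}\prod_{a=1}^{n-1}\frac1{\Lambda^2l_a(\nu-l_a)}.\]
We determine the $r_\nu$ recursively, as series in $\Lambda^{-2}$, by requiring that $E_\nu=\kappa$ for $m<\nu\leq2m$ and $E_\nu=0$ otherwise. At order $\Lambda^{-2n}$ only indices $\nu\leq2m(n+1)$ occur. Comparison with the equation $R=m\kappa+\Lambda^{-2}R^2/(1-\Lambda^{-2}R)$ bounds the sum of the moduli of these coefficients by $(Cm\kappa)^{n+1}$. So this series can be truncated together with the others.

The cube $2B_2$ acts in the same way, through an operator $\mathcal E_\nu'$. The amplitude of $\nu\Psi_3$ is therefore
\[A_\nu=\mathcal G_3\mathcal E'_\nu\mathcal G_2\mathcal E_\nu\mathcal G_1F_\nu.\]
A broken ray from $B_0$ to $B_3$ with successive directions $L_1,L_2,L_3$ has its vertices in $B_1$ and $B_2$. To compute $A_\nu$ on $B_3$, we may thus replace $\mathcal E_\nu$ and $\mathcal E_\nu'$ by operators with constant coefficients. These commute with the $\mathcal G_k$. In the open cone spanned by the $L_k$, the term of order $\Lambda^{-3-n}$ in the kernel of $\mathcal G_3\mathcal G_2\mathcal G_1$ is $\Box^n$ applied to a polynomial of degree $n$. It vanishes for $n\geq1$. Consequently, to all orders,
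\[A_\nu=c_0(i\nu\Lambda)^{-3}E_\nu^2\int F_\nu\quad\textrm{on }B_3,\qquad c_0=\big(8|\det(L_1,L_2,L_3)|\big)^{-1}.\]
In particular only the harmonics $\nu=\nu_j$ reach $B_3$.

Take $\beta_j=\kappa^2c_0^{-1}(i\nu_j\Lambda)^3$. These numbers have modulus at most $\kappa$, and we treat them as constants in the expansion. The non-oscillating term created in $B_3$ is exactly $-\kappa^5\sum_j(\int\psi_ju)\Phi_j$, and we leave it on the right side. The other harmonics $n\Psi_3$ created there have $n<m$, $n\neq0$. They are found by transport along $L_3$, and they create no further non-oscillating term.
\end{proof}

The waves to be emitted are the following. Let $\mu\geq\lambda^{C}+k^4$. A \emph{carrier of level $a$ and code $k$} is the solution
\begin{equation}\label{carrier}
U=e^{i\mu\phi+ik\vartheta}A,\qquad\Box U\approx0,
\end{equation}
obtained by transport along $L$, in powers of $\mu^{-1/2}$, with leading amplitude
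\[\rho^{-1/2}\chi\big((\phi-a)/\delta\big)\chi_*(\vartheta).\]
Here $\chi=1$ on $[-3,3]$ and $\chi$ is supported in $[-4,4]$. The cutoff $\chi_*$ equals $1$ within $1/200$ of $\vartheta(z_*)$ and is supported within $1/100$ of it. The amplitude $A$ is supported in $|\phi-a|\leq4\delta$. It differs from its leading term by $\mu^{-1/2}$ times a $C$-tame function, uniformly in $k$ and $\mu$. In particular $U$ has no zeros in $\mathcal Z\cap\{|\phi-a|\leq3\delta\}$.

From now on we use the levels
\[a_1=\sigma+(C_1+6)\delta,\qquad a_2=a_1+(C_1+6)\delta,\qquad\sigma'=\sigma+C_0\delta.\]
The constant $C_1\geq5$ is fixed in the next proof, and $C_0$ is a sufficiently large constant chosen after $C_1$.

\begin{prop}\label{emit}
For $\iota=1,2$ there are sets $\mathcal Y_\iota\subset\R\times(\Xi\cap\{\rho<0.35\})$ of $O(1/\delta)$ points, on which $a_\iota-C_1\delta\leq s\leq a_\iota-5\delta$, with the following property.

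Let $q$ be $p$-tame and vanish over $\Xi$ for $s\geq\sigma$. Suppose that, for sources in $\mathcal D_{\sigma'}$, it displays the forms $\ell_j$, $j\leq m_\iota\leq\lambda^p$, at every point of $\mathcal Y_\iota$. Let each $V_{\iota j}$ be a sum of at most two carriers of level $a_\iota$, with $\mu\leq\lambda^p$. Then there is a potential $b$, with $b/\kappa$ tame, such that
\begin{equation}\label{v1}
G_{q+b}h\approx G_qh+\kappa_1\sum_{\iota=1}^2\sum_{j\leq m_\iota}\ell_j(h)\odd V_{\iota j}\quad\textrm{on }\mathcal Z\cap\{s\leq\sigma'\}.
\end{equation}
It is supported over $\Xi$, in $\{s<\sigma',\ \rho<2/5,\ t<0\}$.
\end{prop}
\begin{proof}
Split $\chi_*$ by a partition of unity on the scale $\delta$. This splits each carrier of level $a_\iota$ into $O(1/\delta)$ narrow beams, $V_{\iota j}=\sum_nV_{\iota jn}$. Let $\chi_{\iota n}(\rho)$ go from $0$ to $1$ on an interval of length $\delta$ at $\rho=\rho_{\iota n}$. The sources $\Phi_{\iota jn}=[\Box,\chi_{\iota n}]V_{\iota jn}$ lie in a cube $B_3$ depending only on $(\iota,n)$. Let $\mathcal Y_\iota$ consist of the centers of the corresponding cubes $B_0$. Since $1\leq L_ks\leq2$, these points have the stated levels, with a constant $C_1$ depending only on $\delta'/\delta$.

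For the same reason, the tubes $\mathcal T_k$ leave $\{s\leq\sigma'\}$ within a ball of radius $C\delta$. We make these balls disjoint by taking $\rho_{1n}-1/4=\rho_{2n}-1/3=C'\delta\,(n\bmod C')$, with $C'$ a large integer.

By Proposition \ref{shadow} and Lemma \ref{reg}, $v=G_qh$ is tame over $\Xi$. Let $\psi_{\iota jn}$ be the displaying functions, and put
\[u=v+\kappa^5\sum_{\iota,j,n}\Big(\int\psi_{\iota jn}v\Big)\chi_{\iota n}V_{\iota jn}.\]
The carriers vanish on the supports of the $\psi_{\iota jn}$, so $\int\psi_{\iota jn}u=\int\psi_{\iota jn}v$. Apply Lemma \ref{relay} in each ball, and subtract the mirror images of the carriers near the wall. In $\{s\leq\sigma'\}$ these images stay within $C\delta$ of the wall. The resulting function satisfies the Dirichlet condition, and solves $P_{q+b}(\cdot)\approx h$, in $\{s\leq\sigma'\}$. Causality gives \eqref{v1}.
\end{proof}

\subsection{Absorption of the scattered wave}
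In this subsection we work in $\mathcal Z$, on both sides of the wall. We put $S=\mathcal C_{\sigma+\delta}\cap\{|s-a_1|\leq\delta\}$ and abbreviate $\ell_j(h)$ to $\ell_j$.

\begin{prop}\label{absorb}
Let $f$ be even, $p$-tame and supported in $X_\sigma$. Let $m_1\leq m_2\leq\lambda^p$, and let $\ell_j$, $j\leq m_2$, be linear forms of norm at most $\lambda^p$. Let $v$ and $w_0$ be odd, $p$-tame and linear in $h$, with $\Box v=0$ and with $w_0$ supported in $\mathcal C_{\sigma+\delta}\cap\{s\leq a_1+\delta\}$. Suppose that
\begin{equation}\label{hyp}
\Box w_0+f(v+w_0)\approx\varepsilon\sum_{j\leq m_1}\ell_jg_j,\qquad v+w_0\approx\sum_{j\leq m_2}\ell_ju_j\ \textrm{ on }S,
\end{equation}
where $g_j$, $u_j$ are odd, $p$-tame and independent of $h$, and the $g_j$ are supported in $S$.

Then there are waves $V_{\iota j}$ as in Proposition \ref{emit}, with $\mu\leq\lambda^{Cp}$, and an even potential $f_1$ supported in $X_{\sigma'}\cap\{s>\sigma\}$, with $f_1/\kappa$ tame, such that the following holds. For each $h$ there is an odd smooth $w_1$, supported in $X_{\sigma'}$, with
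\begin{equation}\label{goal}
\Box w_1+(f+f_1)(v_1+w_1)\approx0,\qquad v_1=v+\kappa_1\sum_{\iota,j}\ell_j\odd V_{\iota j}.
\end{equation}
\end{prop}
\begin{proof}
Choose $p_1,p_2,p_3$ successively, each a large constant multiple of the preceding exponent, starting from $p$. Let $V_{1j}=U_j$ be the carrier of level $a_1$ and code $j\lambda^{p_1}$. Let $V_{2j}=U_{j'}+U_{j''}$ be the sum of the carriers of level $a_2$ and codes $2j\lambda^{p_2}$ and $(2j+1)\lambda^{p_2}$. Greek indices run over the symbols $j'$, $j''$. Finally let $\mu=\lambda^{p_3}$.

A multiple of $e^{i\mu(n\phi+\tilde n\tilde\phi)}$ by a $Cp_2$-tame amplitude is called a harmonic $(n,\tilde n)$. By \eqref{phases}, the following errors, and their mirror images, can be removed by corrections with the same support.
\begin{enumerate}
\item[(E1)] Harmonics with $n\tilde n\neq0$. They are elliptic.
\item[(E2)] Terms $e^{ik\vartheta}a$, where $k\neq0$ is a difference of codes of level $a_1$ and $a$ is $Cp$-tame. Here $\nabla\vartheta$ is not null.
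\item[(E3)] Terms $e^{i(k\tilde\vartheta-n\mu\phi)}a$, where $n\geq1$, $k\neq0$ is a difference of codes of level $a_2$, and $a$ is $Cp_1$-tame. Here the square of the phase gradient is $n\mu k(4r^{-2}+o(1))$, and the other coefficients in \eqref{conj} are $O(n\mu)$. So we can expand in powers of $1/k$.
\end{enumerate}

\emph{Step 1: cancellation of the given error.} A partition of unity in $\phi-\tilde\phi$ gives $g_j=\odd g_j^+$, with $g_j^+$ supported in $S\cap\{|\phi-a_1|\leq2\delta\}$. Put
\[f_A=\even f^+,\qquad f^+=-\frac\varepsilon{\kappa_1}\sum_{j\leq m_1}\frac{g_j^+}{U_j}.\]
Multiplication by $f_A$ lowers $n+\tilde n$ by one, and the carriers are the only harmonics with $n+\tilde n=1$. So the only new harmonic $(0,0)$ in the equation is
\[-\varepsilon\odd\sum_{j,l}\ell_l\,g_j^+U_l/U_j.\]
The terms $j=l$ cancel the first right side in \eqref{hyp}, and the others are of type (E2).

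We solve for the remaining harmonics, replacing $v+w_0$ on $S$ by $\sum\ell_ju_j$. The non-elliptic ones are $(-n,0)$, $n\geq1$, and their mirror images. The source of $(-n,0)$ consists of $f^+$ times $(1-n,0)$ and of $\widetilde{f^+}$ times $(-n,1)$. The harmonic $(-n,1)$ is created only by $f^+$, so both terms are supported in the support of $f^+$. We transport them forward along $L$. The resulting beams lie in $\mathcal C_{\sigma+\delta}\cap\{|\phi-a_1|\leq2\delta\}$.

Cut these beams off in $|\tilde\phi-a_2|\leq\delta$. Their amplitudes contain a factor $\mu^{-1}$, so the error left in \eqref{goal} is
\begin{equation}\label{err1}
\frac\varepsilon{\kappa_1}\odd\sum_{j\leq m_2}\sum_{n\geq1}\ell_j\,H_{nj}e^{-in\mu\phi}.
\end{equation}
Here $n\leq\lambda^2$. The $H_{nj}$ are $Cp_1$-tame, independent of $h$, and supported where $|\phi-a_1|\leq2\delta$ and $|\tilde\phi-a_2|\leq\delta$.

\emph{Step 2: cancellation of the beams.} The two remaining potentials contain only harmonics with both indices negative. On their supports, every part of the wave except the carriers has nonpositive indices. This includes $v$ and all later corrections. The products of the potentials with these parts are of type (E1), to all orders. So we need only follow the products with the carriers. Put
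\[f_B=\frac\varepsilon{\kappa_1^2}\even\sum_{j,n}\frac{H_{nj}e^{-in\mu\phi}}{\tilde U_{j'}}.\]
On the support of $H_{nj}$ the carriers present are $\kappa_1\ell_lU_l$ and $-\kappa_1\ell_l(\tilde U_{l'}+\tilde U_{l''})$. The products with the latter cancel \eqref{err1}, up to terms (E3). The products with the former are of type (E1) unless $n=1$. Passing to the mirror image, we can write the new error as
\begin{equation}\label{err2}
E=\frac\varepsilon{\kappa_1}\odd\sum_{j,l\leq m_2}\ell_l\,\frac{\omega_{jl}}{U_{j'}}.
\end{equation}
The $\omega_{jl}$ are $Cp_1$-tame and supported where $|\phi-a_2|\leq\delta$ and $|\tilde\phi-a_1|\leq2\delta$.

Since $\Box U_\alpha\approx0$, we have
\begin{equation}\label{Lop}
U_\alpha\Box(A/U_\alpha)\approx\mathcal L_\alpha A:=\Box A-2\operatorname{div}(AJ_\alpha),\qquad J_\alpha=\nabla U_\alpha/U_\alpha.
\end{equation}
Solve $\mathcal L_{j'}A\approx-\omega_{jl}$ by transport along $L$, and cut off in $|\tilde\phi-a_2|\leq\delta$. The error keeps the form \eqref{err2}, but the $\omega_{jl}$ are now supported in the symmetric box
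\[\mathcal B=\{|\phi-a_2|\leq2\delta,\ |\tilde\phi-a_2|\leq2\delta,\ \rho\in I\}.\]
Here $I$ is the smallest interval for which $\mathcal B$ contains all points of $\mathcal C_{\sigma+\delta}$ satisfying the first two inequalities. Its length is at least $c\delta$. The box lies within $C\delta$ of the curve $\phi=\tilde\phi=a_2$, on which $|x-z_*|-t$ increases away from $z_*$. Hence $\mathcal B\subset X_{\sigma'}$ if $C_0$ is large.

\emph{Step 3: a symmetry.} Let $M_{jl}=\int\omega_{jl}$. Let $u$ be the sum of $v_1$, $w_0$ and the corrections made so far, so that $(\Box+f+f_A+f_B)u\approx E$. Denote by a hat the objects attached to a second source $\hat h$. Since $u-v_1$ has compact support and $\Box v_1\approx0$, Green's formula gives
\[\int E\hat u\approx\int\hat Eu.\]
In $\int\omega_{jl}\hat u/U_{j'}$ every term has a non-stationary phase and is negligible, except the one coming from the carrier $U_{j'}$. Thus $\int E\hat u\approx2\varepsilon\,\hat\ell^{\,T}M\ell$, where $\ell=(\ell_j)_{j\leq m_2}$. It follows that
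\[|\hat\ell^{\,T}(M-M^T)\ell|\leq\eta:=e^{-c\lambda^2}\quad\textrm{for all sources }h,\hat h.\]

Let $\Pi$ be the orthogonal projection of $\C^{m_2}$ on the singular vectors of the map $h\mapsto\ell(h)$ with singular value at least $\eta^{1/3}$. Then $\norm{(1-\Pi)\ell}\leq\eta^{1/3}$ and $\norm{\Pi^T(M-M^T)\Pi}\leq\eta^{1/3}$. The matrix
\[M'=M\Pi+\Pi^TM^T-\tfrac12\Pi^T(M+M^T)\Pi\]
is symmetric, and $M'\Pi=M\Pi-\frac12\Pi^T(M-M^T)\Pi$. Hence $(M-M')\ell\approx0$. Fix an even tame function $\omega_0$ supported in $\mathcal B$, with integral $1$. Up to a negligible change of \eqref{err2}, we may assume that
\[\omega_{jl}=M'_{jl}\,\omega_0+\omega_{jl}^0,\qquad\int\omega_{jl}^0=0.\]

\emph{Step 4: removal of the last error.} We add the potential and the correction
\[f_C=\frac\varepsilon{\kappa_1^2}\sum_{\alpha,\beta}\frac{F_{\alpha\beta}}{U_\alpha\tilde U_\beta},\qquad w_C=\frac\varepsilon{\kappa_1}\odd\sum_{\alpha,l}\ell_l\frac{A_{\alpha l}}{U_\alpha},\]
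with amplitudes supported in $\mathcal B$. The potential is even if $F_{\beta\alpha}=\tilde F_{\alpha\beta}$. Up to terms (E1) and (E3), equation \eqref{goal} becomes the linear system
\begin{equation}\label{system}
\mathcal L_\alpha A_{\alpha l}-F_{\alpha l'}-F_{\alpha l''}\approx\left\{\begin{array}{ll}-\omega_{jl}&\textrm{if }\alpha=j',\\ 0&\textrm{if }\alpha=j''.\end{array}\right.
\end{equation}
For the part $M'_{jl}\omega_0$ we take $F_{j'l'}=M'_{jl}\omega_0$ and $A=0$. This is allowed because $M'$ is symmetric.

For a single $\omega=\omega^0_{jl}$, it is enough to find $A_1,A_2,A_3$, supported in $\mathcal B$, with
\begin{equation}\label{div}
\omega+\mathcal L_{j'}A_1+\mathcal L_{j''}A_2\approx\widetilde{\mathcal L_{l'}A_3}.
\end{equation}
Indeed, we then set
\begin{gather*}
A_{j'l}=A_1,\qquad A_{j''l}=A_2,\qquad A_{l'j}=A_3,\\
F_{j'l'}=\omega+\mathcal L_{j'}A_1,\qquad F_{j''l'}=\mathcal L_{j''}A_2,
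\end{gather*}
and we define $F_{l'j'}$ and $F_{l'j''}$ by reflection. Contributions to the same entry are added.

Since $\int\omega=0$, three integrations in the coordinates $(\phi,\tilde\phi,\rho)$ give $\omega=\operatorname{div}X$, with $X$ supported in $\mathcal B$. Let $\tilde J_{l'}=\nabla\tilde U_{l'}/\tilde U_{l'}$. The three fields
\[\mu^{-1}J_{j'},\qquad\lambda^{-p_2}(J_{j''}-J_{j'}),\qquad\mu^{-1}\tilde J_{l'}\]
are $C$-tame and close to $i\nabla\phi$, $i\nabla\vartheta$, $i\nabla\tilde\phi$, which form a frame by \eqref{phases}. Therefore
\[X=2\big(A_1J_{j'}+A_2J_{j''}-\tilde A_3\tilde J_{l'}\big),\]
where each coefficient is $\lambda^{-p_2}$ times a sum of boundedly many words applied to $\omega$. This solves \eqref{div} with the error $\Box(A_1+A_2-\tilde A_3)$. That error is supported in $\mathcal B$, has integral zero, and has gained a factor $\lambda^{-p_2}$. Iteration and Lemma \ref{words} give \eqref{div}.

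The functions $A_{\alpha l}$ and $F_{\alpha\beta}/\mu$ are $Cp_1$-tame, so (E3) does apply to the terms omitted in \eqref{system}. This proves \eqref{goal} with $f_1=f_A+f_B+f_C$. Finally $f_1/\kappa$ is tame, because $\mu\varepsilon\kappa_1^{-2}\leq\kappa$.
\end{proof}

\section{Non-uniqueness}

\subsection{The inductive step}
We say that a pair of potentials $(q,f)$ satisfies $H(\lambda,\sigma)$ if the following conditions hold.
\begin{enumerate}
\item[(H1)] Both $q$ and $f$ are $\lambda^{1/8}$-tame for the parameter $\lambda$.
\item[(H2)] The potential $q$ vanishes for $t\geq0$, over $D$, and at those points over $\Xi$ where $s\geq\sigma$ or $\rho\geq2/5$. The potential $f$ is the restriction of an even smooth function supported in $X_\sigma$.
\item[(H3)] For every source $h$ in $\mathcal D_\sigma$,
\[\norm{G_{q+f}h-G_qh}_{L^2(\{t\leq1\}\setminus X_\sigma)}\leq e^{-\lambda}.\]
\end{enumerate}
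Note that $\rho(z_*)>0.45$, so (H2) implies that $q=0$ near $\mathcal Z$.

\begin{prop}\label{step}
Let $\lambda$ be large, and let $\sigma'=\sigma+C_0\delta\leq10^{-5}$. Suppose that $(q,f)$ satisfies $H(\sqrt\lambda,\sigma)$ and $|q|+|f|\leq1/2$. Then there is a pair $(q',f')$ satisfying $H(\lambda,\sigma')$ such that $(q'-q)/\kappa$ and $(f'-f)/\kappa$ are $\lambda^{1/8}$-tame, and $f'=f$ for $s\leq\sigma$.
\end{prop}
\begin{proof}
The given potentials are $\lambda^{1/16}$-tame. The constructions below multiply the exponent by at most $C^{1/\delta^2}=\lambda^{o(1)}$, so it stays below $\lambda^{1/8}$.

\emph{Step 1: the scattered wave.} Let $h$ be a source in $\mathcal D_\sigma$ and $w=G_{q+f}h-G_qh$. By Proposition \ref{shadow} and Lemma \ref{reg}, $w$ is tame in $\mathcal Z$. In $\{s\leq10^{-4}\}$ it is supported in $\mathcal C_\sigma$, and it satisfies
\[\Box w+f(G_qh+w)=0.\]
Let $\chi_a$ be an even cutoff equal to $1$ for $s\leq a-\delta$ and to $0$ for $s\geq a+\delta$. Expand $g=[\Box,\chi_{\sigma+2\delta}]w$ in a real odd trigonometric basis $(\mathsf e_j)$ of a fixed cube:
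\[g\approx\sum_{j\leq m_1}\Big(\int g\,\mathsf e_j\Big)\zeta\mathsf e_j.\]
Here $\zeta$ is an even cutoff, equal to $1$ on $\mathcal C_\sigma\cap\{\sigma+\delta\leq s\leq\sigma+3\delta\}$ and supported in $\mathcal C_{\sigma+\delta}\cap\{s\leq\sigma+4\delta\}$. Transposition gives
\[\int g\,\mathsf e_j=\int hz_j,\qquad z_j=2(G_{q+f}^*-G_q^*)[\Box,\chi_{\sigma+2\delta}]^T(\zeta\mathsf e_j).\]
The function $z_j$ is tame in time, solves $P_qz_j=0$ on $\mathcal D_\sigma$, and vanishes for $s\geq\sigma+3\delta$. By (H3),
\[\norm{z_j}_{L^2(\mathcal D_\sigma)}\leq\lambda^{Cp}e^{-\sqrt\lambda}\leq\varepsilon^2.\]
After a cutoff in time, the inequality $\norm{\partial_t^kz}^2\leq\norm z\norm{\partial_t^{2k}z}$ shows that $z_j/\varepsilon$ is tame in time on $\mathcal D_{\sigma+\delta}$. So $\ell_j(h)=\varepsilon^{-1}\int hz_j$ is a form of level $\sigma+3\delta$.

Let $y_j$ be the free retarded solution of $\Box y_j=-\zeta\mathsf e_j$. Since $\Box((1-\chi_{\sigma+2\delta})w)=-g$, the difference $w-\varepsilon\sum\ell_jy_j$ is negligible in $H^1$ on $\mathcal Z\cap\{\sigma+4\delta\leq s\leq\sigma'\}$. Put
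\[w_0=\chi_{a_1}w,\qquad g_j=[\Box,\chi_{a_1}]y_j,\qquad u_j=\varepsilon\chi_{a_1}y_j.\]
Then
\begin{equation}\label{start}
\Box w_0+f(G_qh+w_0)\approx\varepsilon\sum_{j\leq m_1}\ell_jg_j,\qquad w_0\approx\sum_{j\leq m_1}\ell_ju_j\ \textrm{ on }S.
\end{equation}

\emph{Step 2: two displays.} From now on $h$ is a source in $\mathcal D_{\sigma'}$. Proposition \ref{read}, at the level $\sigma+3\delta$, gives a potential $q^{(1)}$ which displays $\ell_1,\dots,\ell_{m_1}$ on $\mathcal Y_1$.

By Proposition \ref{shadow}, $G_{q^{(1)}}h$ is tame in $\mathcal Z$. Multiply it by an even cutoff which equals $1$ on $S$ and is supported in $s\leq a_1+2\delta$. Expanding the product in a Fourier series, we get
\[G_{q^{(1)}}h\approx\sum_{m_1<j\leq m_2}\ell_j(h)u_j\quad\textrm{on }S.\]
By transposition, the coefficients are forms of level $a_1+2\delta$ for $q^{(1)}$. So are $\ell_1,\dots,\ell_{m_1}$, because $q^{(1)}=q$ on $\mathcal D_{a_1+2\delta}$. A second application of Proposition \ref{read} gives a potential $q^{(2)}$ which displays $\ell_1,\dots,\ell_{m_2}$ on $\mathcal Y_2$.

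Let $v=G_{q^{(2)}}h$. By \eqref{same}, the displays on $\mathcal Y_1$ remain valid, $v\approx G_{q^{(1)}}h$ on $S$, and $v\approx G_qh$ on the support of $f$. With \eqref{start}, this gives \eqref{hyp}. Moreover $v$ is tame in $\mathcal Z$ and $\Box v=0$ there.

\emph{Step 3: conclusion.} Proposition \ref{absorb} provides $V_{\iota j}$, $f_1$ and $w_1$. Proposition \ref{emit}, applied to $q^{(2)}$ and these waves, provides $b$. Set $q'=q^{(2)}+b$ and $f'=f+f_1$. Conditions (H1) and (H2) hold by construction. By \eqref{v1} and \eqref{goal},
\[P_{q'+f'}(G_{q'}h+w_1)=h+\Box w_1+f'(G_{q'}h+w_1)\approx h.\]
The function $w_1$ is odd, so it satisfies the Dirichlet condition. The energy estimate gives $G_{q'+f'}h-G_{q'}h\approx w_1$ for $t\leq1$. Since $w_1$ is supported in $X_{\sigma'}$, (H3) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Let $\bar\sigma=\min(10^{-5},\epsilon/10)$ and $\sigma_0=\bar\sigma/2$. Fix a nonzero even Gevrey function $f_*$ supported in $X_{\sigma_0}$. For large $\lambda_0$, the pair $(0,e^{-2\lambda_0}f_*)$ satisfies $H(\lambda_0,\sigma_0)$, by the energy estimate.

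Put $\lambda_n=\lambda_{n-1}^2$ and $\sigma_n=\sigma_{n-1}+C_0(\log\log\lambda_n)^{-2}$. Since $\log\log\lambda_n=\log\log\lambda_0+n\log2$, we have $\sigma_n\leq\bar\sigma$ for all $n$ if $\lambda_0$ is large. Apply Proposition \ref{step} repeatedly. The $n$th increments have $\mathcal C^l$ norm at most
\[e^{-\lambda_n^{1/4}}(\lambda_n+l)^{\lambda_n^{1/8}(l+1)}.\]
For each $l$ these numbers are summable, and their sum tends to zero as $\lambda_0\to\infty$. So the iteration can be continued indefinitely, and the pairs converge in $\mathcal C^\infty$ to a compactly supported pair $(q,f)$, as small as we wish in $\mathcal C^k$. The potential $q$ vanishes for $t\geq0$ and over $D$. The potential $f$ is supported in $X_{\bar\sigma}$ and equals $e^{-2\lambda_0}f_*$ for $s\leq\sigma_0$. In particular $f\neq0$.

Let $h$ be a source in $\mathcal D_{\bar\sigma}$. Passing to the limit in (H3), and using uniqueness for the Cauchy problem for $t\geq1$, we find
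\begin{equation}\label{final}
G_{q+f}h=G_qh\quad\textrm{outside }X_{\bar\sigma}.
\end{equation}
If $h$ is supported in $\{s\geq1\}$, then \eqref{final} holds by causality. Since $\theta_+<\pi/2$ on $D$, it therefore holds for all $h\in\mathcal C_0^\infty((-T,\infty)\times D)$.

Now define
\[q_1(t,x)=(q+f)(t_*-t,x),\qquad q_2(t,x)=q(t_*-t,x).\]
Properties (i) and (ii) are clear. Let $h\in\mathcal C_0^\infty((0,T)\times D)$ and $z_j=G_{q_j}^*h$. By \eqref{final}, the smooth function $z_1-z_2$ is supported in $U$. Green's formula gives
\[\int_Qu_jh=\int_QFz_j+\int_\Omega(v_1z_j-v_0\partial_tz_j)_{|t=0}-\int_\Sigma g\,\partial_\nu z_j.\]
The ball $U$ does not meet $\{t=0\}$, and $F$ and $g$ vanish in $U$. So the right side does not depend on $j$, which proves (iii).

Finally, let $u_1,u_2$ be solutions in a bounded domain as in the statement. By finite speed of propagation they coincide for $|x|\geq T+2$. Let $\chi(x)$ equal $1$ for $|x|\leq T+2$ and be supported in $|x|<T+3$. Then $\chi u_1$ and $\chi u_2$ solve \eqref{eq1} in $\Omega$ with the same data, and these data vanish in $U$. We apply (iii) to them, and the proof is complete. \qed

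\end{document}
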